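\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{P*-values as averages of three p-values: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that the p*-variables are the convex
combinations of p-variables, and that three p-variables with equal weights
always suffice. The original proof rests on a theorem of Mao, Wang and Wang on
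sums of uniform random variables and on a form of Strassen's theorem. Ours
uses neither. On a finite grid, we minimize the squared excess of the marginal
probabilities over the uniform level. Moving one unit between two coordinates,
followed by a count, shows that the excess is zero. The theorem of Mao, Wang
and Wang and the stochastic representation of p*-variables follow as
consequences.
\end{abstract}

\section{Introduction}

An average of dependent p-values need not be a p-value, although twice the
average is one (R\"uschendorf \cite{R82}, Vovk and Wang \cite{VW20}). The mid
p-values of Lancaster \cite{L52} and the posterior predictive p-values of Meng
\cite{M94} behave in the same way. Wang \cite{W24} placed these objects in one
class, the \emph{p*-variables}, defined by second-order stochastic dominance
over the uniform distribution. Of the several theorems in that paper, we take
as the main one the characterization in \cite[Theorem 4.1]{W24}: this class is
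the convex hull of the p-variables, and each of its members is the average of
just three p-variables.

The difficulty is to construct the three p-variables. In \cite{W24}, a form of
the theorem of Strassen \cite{S65} reduces the problem to p*-variables with
mean $1/2$. That case is then quoted from Mao, Wang and Wang
\cite[Theorem 5]{MWW19}, who proved that convex order characterizes the sums
of $n\ge3$ standard uniform random variables. Their paper in turn builds on
the theory of joint mixability of Wang and Wang \cite{WW16}. We know of no
other route to the theorem. The recent work of Chaudhary and Khandelwal
\cite{CK26} characterizes the sums of two uniform random variables, where
convex order is not sufficient, and refers to \cite{MWW19} for three or more.

We prove Wang's theorem directly from the definitions, for all $n\ge3$ and all
means at once (Theorem \ref{th:main}). The proof is a minimization over a
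finite-dimensional polytope (Lemma \ref{lem:grid}), followed by a weak limit.
It needs no result on mixability, no martingale coupling and no duality
theorem. In Section \ref{sec:cons} we deduce the theorem of \cite{MWW19}
(Proposition \ref{prop:unif}) and the stochastic representation in
\cite[Theorem 3.1]{W24} (Proposition \ref{prop:rep}). These statements are all
known; the contribution is the proof.

Several ingredients have precedents. Passing to a grid is common in the study
of mixability; see the survey \cite{W15}. Minimizing a convex function of
loads, so that only the cheapest options are used, is the device of Beckmann,
McGuire and Winsten \cite{BMW56} for traffic equilibria. The resulting cost
function acts as a Kantorovich potential, like the grid potentials in
\cite{CK26}. Our unit moves were suggested by the exchange argument of Hall
\cite{H52} for abelian groups. The step that we believe to be new is a count
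of the endpoints of the flat stretches of this potential.

Section \ref{sec:def} fixes the setting, Sections \ref{sec:main} and
\ref{sec:cons} state the results, and Appendix \ref{app} contains the proofs.

\section{P-values and p*-values}\label{sec:def}

As in \cite{W24}, the probability space is assumed to carry a uniform random
variable independent of any random vector under consideration. Throughout,
$U$ is uniform on $[0,1]$ and $\N_0=\{0,1,2,\dots\}$. Monotonicity is weak
unless we say otherwise. Write $X\le_1Y$ if $\E[h(X)]\le\E[h(Y)]$ for every
increasing $h:\R\to\R$ for which both sides are defined (possibly infinite).
Write $X\le_2Y$ if this holds for every such $h$ that is also concave.

\begin{definition}[\cite{W24}]
We call $P$ a \emph{p-variable} when $U\le_1P$, and a \emph{p*-variable} when
$U\le_2P$.
\end{definition}

The first condition says that $\p(P\le\alpha)\le\alpha$ for all $\alpha\ge0$.
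The second, applied to $h(u)=\min(u,1,x)-x$, gives
\begin{equation}\label{eq:hinge}
\E[(x-P\wedge1)_+]\le\E[(x-U)_+]\le x^2/2\qquad\text{for all }x\ge0.
\end{equation}
In particular, $P\ge0$ a.s. Our construction uses nothing about $P$ beyond
\eqref{eq:hinge}.

\begin{remark}\label{rem:transfer}
The independent uniform variable lets us sample from conditional distributions.
If $(X',Y')$ is a random vector on some space, and $X$ on our space has the law
of $X'$, then there is $Y$ on our space such that $(X,Y)$ has the law of
$(X',Y')$; see \cite[Theorem 6.10]{K02}.
\end{remark}

\section{Averages of three p-values}\label{sec:main}

The following is \cite[Theorem 4.1]{W24}, together with its extension from
$n=3$ to $n\ge3$ in \cite[Remark 4.2]{W24}.

\begin{theorem}\label{th:main}
Every convex combination of p-variables is a p*-variable. Conversely, for every
p*-variable $P$ and every integer $n\ge3$, there are p-variables
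$P_1,\dots,P_n$ such that $P=(P_1+\dots+P_n)/n$.
\end{theorem}

The first statement is Jensen's inequality. For the second, think of $nP$,
scaled and rounded, as a random integer budget to be spent on $n$ coordinates,
with no value used too often. We price each value by how much it is overused.
In an allocation with the least squared overuse, every budget is spent as
cheaply as possible, and so the price is decreasing in the value.

The price has no flat stretch above zero. Indeed, a coordinate at the right end
of a flat stretch forces all the other coordinates to left ends of flat
stretches, and those do not carry enough probability. Hence the price decreases
strictly until it reaches zero at some $t$, and \eqref{eq:hinge} at the
corresponding point shows that $t=0$.

\begin{remark}
The assumption $n\ge3$ is used once: in the count just described there must be
at least two other coordinates. The second statement of the theorem fails for
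$n=2$; see \cite[Proposition 1]{MWW19}.
\end{remark}

\section{Uniform sums and mid p-values}\label{sec:cons}

When $\E[P]=1/2$, the p-variables in Theorem \ref{th:main} must be uniform.
This recovers the result on which the original proof depends.

\begin{proposition}[\cite{MWW19}]\label{prop:unif}
Let $n\ge3$. An integrable random variable $X$ is a.s.\ a sum of $n$ standard
uniform random variables if and only if $\E[\phi(X)]\le\E[\phi(nU)]$ for all
convex $\phi:\R\to\R$.
\end{proposition}

Following \cite{W24}, call $P$ a \emph{mid p-variable} if
$(F(T-)+F(T))/2\le_1P$ for some random variable $T$ with distribution function
$F$. Part (iii) of the next result is obtained in \cite{W24} from Strassen's
theorem. Here it follows by picking one of the three p-variables at random.

\begin{proposition}[\cite{W24}]\label{prop:rep}
Consider the relation $\E[U|V]\le_1P$. It holds
\begin{enumerate}[(i)]
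\item for some strictly increasing function $V$ of $U$ exactly when $P$ is a
p-variable;
\item for some increasing function $V$ of $U$ exactly when $P$ is a mid
p-variable;
\item for some random variable $V$ exactly when $P$ is a p*-variable.
\end{enumerate}
\end{proposition}

\section{Conclusion}

The representation of a p*-variable as an average of three p-variables follows
from the first-order condition of one finite minimization problem. The number
three enters through a single count. The p-variables are obtained as a weak
limit of minimizers, so the proof gives no closed formula for them.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of the result in Section \ref{sec:main}}

We begin with a version of Theorem \ref{th:main} on the integers.

\begin{lemma}\label{lem:grid}
Let $n\ge3$ and $c>0$. Let $S$ be a bounded $\N_0$-valued random variable with
\[
\E[(t-S/n)_+]\le ct^2/2\qquad\text{for all }t\in\N_0.
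\]
Then $S$ can be coupled with $\N_0$-valued random variables $Y_1,\dots,Y_n$
such that $Y_1+\dots+Y_n\le S$ and $\p(Y_i=k)\le c$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
Consider all laws of $(S,Y)=(S,Y_1,\dots,Y_n)$ on $\N_0^{n+1}$ under which $S$
has the given law and $\sum_iY_i\le S$. They form a compact subset of a
finite-dimensional space, and it is nonempty since $Y=0$ is allowed. Put
\[
m(k)=\frac1n\sum_{i=1}^n\p(Y_i=k),\qquad f(k)=(m(k)-c)_+,\qquad k\in\N_0,
\]
and choose a law that minimizes $\sum_kf(k)^2$. It suffices to show that $f=0$,
because after an independent uniformly random permutation of the coordinates,
each $Y_i$ has mass function $m$.

Suppose that $(s,y)$ has positive probability, and let $y'\in\N_0^n$ satisfy
$\sum_iy_i'\le s$. Moving mass $\varepsilon$ from $(s,y)$ to $(s,y')$ changes
$\sum_kf(k)^2$ by
$\frac{2\varepsilon}n\sum_i(f(y_i')-f(y_i))+O(\varepsilon^2)$. This cannot be
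negative. Hence, almost surely,
\begin{equation}\label{eq:opt}
Y\text{ minimizes the cost }\sum_if(y_i)\text{ over all }y\in\N_0^n
\text{ with }\sum_iy_i\le S.
\end{equation}

\emph{Step 1: $f$ is decreasing.}
If $f(k)>f(k-1)$, then $m(k)>0$. So with positive probability some coordinate
equals $k$, and lowering it by one contradicts \eqref{eq:opt}. Since $S$ is
bounded, $f$ has a first zero $t$, and $f$ vanishes from $t$ on.

\medskip
\emph{Step 2: $f$ is strictly decreasing on $\{0,\dots,t\}$.}
Call a level set of $f$ with at least two points a \emph{plateau}. By Step 1,
plateaus are intervals of integers, and the only infinite one is
$\{t,t+1,\dots\}$. Let $A$ be the set of left endpoints of all plateaus, and
$B$ the set of right endpoints of the finite ones. These sets are disjoint.
Suppose for a contradiction that $B\ne\emptyset$. On each finite plateau,
$m=c+f$ is constant and larger than $c$, whereas $m(t)\le c$. Therefore,
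viewing $m$ as a measure,
\begin{equation}\label{eq:count}
m(A)=m(B)+m(t)<2m(B).
\end{equation}

Take an outcome of positive probability in which one coordinate of $Y$ equals
$b\in B$, so that $f(b-1)=f(b)>f(b+1)$. Let $k$ be the value of any other
coordinate. By \eqref{eq:opt},
\begin{itemize}
\item replacing $(b,k)$ by $(b-1,k+1)$ cannot lower the cost, so
$f(k+1)=f(k)$;
\item if $k\ge1$, replacing $(b,k)$ by $(b+1,k-1)$ cannot lower the cost, so
$f(k-1)>f(k)$.
\end{itemize}
Thus $k\in A$. So if one coordinate lies in $B$, the other $n-1$ lie in $A$,
and
\[
\#\{i:Y_i\in A\}\ge(n-1)\,\#\{i:Y_i\in B\}\quad\text{a.s.}
\]
Taking expectations gives $m(A)\ge(n-1)m(B)\ge2m(B)$, contradicting
\eqref{eq:count}.

\medskip
\emph{Step 3: $t=0$.}
On the event that some $Y_i<t$, raising that coordinate by one would lower the
cost, by Step 2. So on this event \eqref{eq:opt} forces $\sum_jY_j=S$. It also
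forces $Y_j\le t$ for all $j$, since a coordinate above $t$ could give up a
unit at no cost. Hence
\[
\frac1n\sum_{j=1}^n(t-Y_j)_+\le(t-S/n)_+\quad\text{a.s.},
\]
with equality on this event and with the left side zero off it. Since $m(k)>c$
for $k<t$, taking expectations gives
\[
\frac{ct(t+1)}2\le\sum_{k<t}(t-k)m(k)\le\E[(t-S/n)_+]\le\frac{ct^2}2.
\]
Thus $t=0$, that is, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\sum_k\lambda_kP_k$ be a convex combination of p-variables. For increasing
concave $h$,
\[
\E\Big[h\Big(\sum_k\lambda_kP_k\Big)\Big]\ge\sum_k\lambda_k\E[h(P_k)]
\ge\E[h(U)],
\]
which is the first statement (this is the argument of \cite{W24}).

Now let $P$ be a p*-variable. For an integer $N\ge1$, put
$S_N=\lceil nN(P\wedge1)\rceil$. By \eqref{eq:hinge},
\[
\E[(t-S_N/n)_+]\le N\,\E[(t/N-P\wedge1)_+]\le\frac{t^2}{2N},\qquad t\in\N_0.
\]
Lemma \ref{lem:grid} with $c=1/N$ gives variables $Y_1^N,\dots,Y_n^N$. The
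vectors $(S_N/(nN),Y_1^N/N,\dots,Y_n^N/N)$ take values in the compact set
\[
C=\{(x,q_1,\dots,q_n)\in[0,1]\times[0,\infty)^n:\ q_1+\dots+q_n\le nx\}.
\]
So a subsequence converges in law to a $C$-valued vector $(X,Q_1,\dots,Q_n)$.
Here $X$ has the law of $P\wedge1$, and by Remark \ref{rem:transfer} we may
take $X=P\wedge1$. For $x>0$, the portmanteau theorem gives, along the
subsequence,
\[
\p(Q_i<x)\le\liminf_N\p(Y_i^N<Nx)\le\lim_N\frac{\lceil Nx\rceil}N=x.
\]
Hence each $Q_i$ is a p-variable. Finally, $D=P-(Q_1+\dots+Q_n)/n$ is
nonnegative a.s., so the $P_i=Q_i+D$ are p-variables, and their average is $P$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:cons}}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
Necessity is Jensen's inequality. For sufficiency, $X/n$ is a p*-variable with
mean $1/2$, so Theorem \ref{th:main} gives p-variables with
$X=P_1+\dots+P_n$. Each satisfies $\p(P_i>x)\ge(1-x)_+$ for $x\ge0$.
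Integrating, $\E[P_i]\ge1/2$, with equality only if $P_i$ is standard uniform.
Since $\E[X]=n/2$, equality holds for every $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Parts (i) and (ii) are direct computations, as in \cite{W24}. In (i),
$\E[U|V]=U$. For (ii), let $V=g(U)$ with $g$ increasing on $(0,1)$, and let $F$
be the distribution function of $V$. Each nonempty level set $\{g=v\}$ is an
interval with endpoints $F(v-)$ and $F(v)$. At most countably many are
nondegenerate, and $U$ is conditionally uniform on each of those. Outside them,
$U=F(V-)=F(V)$. Thus $\E[U|V]=(F(V-)+F(V))/2$. Every $F$ arises in this way,
with $g$ its quantile function, and (ii) follows.

For (iii), if $\E[U|V]\le_1P$, then $U\le_2\E[U|V]\le_2P$ by Jensen's
inequality. Conversely, let $P$ be a p*-variable and write $P=(P_1+P_2+P_3)/3$
as in Theorem \ref{th:main}. Let $I$ be uniform on $\{1,2,3\}$ and independent
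of $(P_1,P_2,P_3)$. Then $R=P_I$ is a p-variable and $\E[R|P]=P$. Let $G$ be
the quantile function of $R$, so that $G(u)\ge u$ on $(0,1)$. By Remark
\ref{rem:transfer} there is $U'$ such that $(R,U')$ has the law of $(G(U),U)$.
Then $U'$ is uniform and $U'\le R$ a.s., whence $\E[U'|P]\le P$. By the same
remark there is $V$ such that $(U,V)$ has the law of $(U',P)$. Now
$\E[U|V]\le V$ a.s., and $V$ has the law of $P$, so $\E[U|V]\le_1P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW56}
Beckmann, M., McGuire, C.~B. and Winsten, C.~B. (1956).
\emph{Studies in the Economics of Transportation}. Yale University Press.

\bibitem{CK26}
Chaudhary, P. and Khandelwal, K. (2026).
Sums of two dependent uniform random variables: a characterization by joint
tail bounds. arXiv:2610.24197.

\bibitem{H52}
Hall, M. (1952). A combinatorial problem on abelian groups.
\emph{Proc. Amer. Math. Soc.} \textbf{3} 584--587.

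\bibitem{K02}
Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd ed.
Springer.

\bibitem{L52}
Lancaster, H.~O. (1952). Statistical control of counting experiments.
\emph{Biometrika} \textbf{39} 419--422.

\bibitem{MWW19}
Mao, T., Wang, B. and Wang, R. (2019). Sums of standard uniform random
variables. \emph{J. Appl. Probab.} \textbf{56} 918--936.

\bibitem{M94}
Meng, X.-L. (1994). Posterior predictive $p$-values.
\emph{Ann. Statist.} \textbf{22} 1142--1160.

\bibitem{R82}
R\"uschendorf, L. (1982). Random variables with maximum sums.
\emph{Adv. in Appl. Probab.} \textbf{14} 623--632.

\bibitem{S65}
Strassen, V. (1965). The existence of probability measures with given
marginals. \emph{Ann. Math. Statist.} \textbf{36} 423--439.

\bibitem{VW20}
Vovk, V. and Wang, R. (2020). Combining p-values via averaging.
\emph{Biometrika} \textbf{107} 791--808.

\bibitem{WW16}
Wang, B. and Wang, R. (2016). Joint mixability.
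\emph{Math. Oper. Res.} \textbf{41} 808--826.

\bibitem{W15}
Wang, R. (2015). Current open questions in complete mixability.
\emph{Probab. Surv.} \textbf{12} 13--32.

\bibitem{W24}
Wang, R. (2024). Testing with p*-values: Between p-values, mid p-values, and
e-values. \emph{Bernoulli} \textbf{30} 1313--1346. Results are numbered as in
arXiv:2010.14010.

\end{thebibliography}
\end{document}
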